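\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\zz{{\mathbb Z}}
\def\qq{{\mathbb Q}}
\def\rr{{\mathbb R}}
\def\pp{{\mathbb P}}
\def\KK{{\mathbb K}}
\def\Kb{{\overline{\mathbb K}}}
\def\Osh{{\mathcal O}}
\def\CC{{\mathcal C}}
\def\PP{{\mathcal P}}
\def\TT{{\mathcal T}}
\def\LL{{\mathcal L}}
\def\Sb{{\overline S}}
\def\Xt{{\widetilde X}}
\def\Eff{\operatorname{Eff}}
\def\Nef{\operatorname{Nef}}
\def\Mov{\operatorname{Mov}}
\def\SAmp{\operatorname{SAmp}}
\def\Cl{\operatorname{Cl}}
\def\Pic{\operatorname{Pic}}
\def\Aut{\operatorname{Aut}}
\def\Spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}
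\def\MW{\operatorname{MW}}
\def\gr{\operatorname{gr}}
\def\hgt{\operatorname{ht}}

\begin{document}

\title[On blow-ups of del Pezzo varieties]{On blow-ups of del Pezzo varieties at points of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a normal del Pezzo variety with finitely generated class group, of any degree and dimension $n\geq 3$, in any characteristic. Let $X$ be its blow-up at any number of points of a smooth curve section. We prove that the Cox ring of $X$ is finitely generated if and only if the generic surface section through the curve is a Mori dream surface, and we determine when this happens. As a special case, the criterion of Laface, Tironi and Ugaglia in terms of the Mordell-Weil group holds with no restriction on the degree, the singularities or the characteristic. We also compute, from the same surface, the dimension of every complete linear system on $X$ and the movable and effective cones.
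\end{abstract}
\maketitle

\section*{Introduction}

Let $Y$ be a normal projective variety of dimension $n\geq 3$ over an algebraically closed field $k$ of any characteristic, such that $-K_Y=(n-1)H$ for an ample Cartier class $H$, and let $d:=H^n$. In order to speak of Cox rings we assume that $\Cl(Y)$ is finitely generated, which is automatic when $Y$ is smooth. We fix sections $s_1,\dots,s_{n-1}$ of $H$ whose zero scheme is a smooth connected curve $C$, necessarily of genus one. Let $X$ be obtained from $Y$ by $r\geq 0$ successive blow-ups at points $q_1,\dots,q_r$ of the strict transform of $C$, with repetitions allowed. We denote by $E_i$ the total exceptional divisors and set $F:=H-\sum E_i$.

The sections $s_i$ define a morphism from the blow-up of $X$ along $C$ to $\pp^{n-2}$. We call its generic fiber $S$ the {\em generic surface} of $X$. It is a normal surface over $\KK:=k(\pp^{n-2})$ which contains $C$ as an anticanonical curve, and $\Cl(S)=\Cl(X)$. When $r=d$ and $F|_C$ is torsion, we will see that a multiple of $F$ defines a genus one fibration $\pi$ on $X$. We write $\MW(\pi)$ for the group of divisor classes of degree zero on its generic fiber; this is the usual Mordell-Weil group if $\pi$ has a section. The {\em del Pezzo elliptic varieties} of~\cite{ltu} arise in this way, with $F|_C$ trivial and $C$ the image of a general fiber.

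For $Y$ smooth over $\mathbb C$, the Cox ring of a del Pezzo elliptic variety was shown to be finitely generated exactly when $\MW(\pi)$ is finite, in~\cite{hltu} for $d=3$ and in~\cite{ltu} for $d\leq 4$. Our first result decides finite generation for every $X$ as above.

\begin{introthm}\label{thm:cox}
The following are equivalent:
\begin{enumerate}
\item the Cox ring of $X$ is finitely generated;
\item the cone $\Nef(S)$ is generated by finitely many semiample classes;
\item one of the following holds:
\begin{enumerate}
\item $r<d$;
\item $r=d$, the class $F|_C$ is torsion, and $\MW(\pi)$ is finite;
\item $r>d$, every class of $\Cl(X)$ of degree zero on $C$ is torsion on $C$, and $S$ has finitely many automorphisms over the perfect closure of $\KK$.
\end{enumerate}
\end{enumerate}
\end{introthm}

Some cases were within reach of the minimal model program. Suppose that $k=\mathbb C$ and $Y$ is klt. For $r<d$ finite generation follows from~\cite{bchm}. For $r=d$ and $F|_C$ torsion, $X$ underlies a klt Calabi-Yau pair, and the criterion can be deduced from the Morrison-Kawamata cone conjecture. After the work of Coskun and Prendergast-Smith~\cite{cps}, Xu proved that conjecture when $\kappa(-K_X)\geq n-2$ in~\cite{xu1}, and for all rationally connected pairs, assuming the existence of good minimal models, in~\cite{xu2}. These results do not apply in positive characteristic. Nor do they apply for $r>d$: then every effective $\Delta\sim_\qq -K_X$ has multiplicity at least $n-1$ along $C$, so $(X,\Delta)$ is never klt.

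Our proof does not use the minimal model program in dimension above two. It rests on an extension theorem for sections (Theorem~\ref{ext}), which also gives the Hilbert function of the Cox ring, finitely generated or not. Define the {\em height} of an effective divisor of $C_\KK$ as the degree, in the variables $s_i$, of an equation of its closure in $C\times\pp^{n-2}$. For $D\in\Cl(X)$ put
\[
 w(D):=h^0(S,D)-h^0(S,D-C).
\]
If $w(D)>0$, let $\mu(D)$ be the height of the base divisor of the linear series cut on $C_\KK$ by the sections of $D$ on $S$.

\begin{introthm}\label{thm:h0}
For every $D\in\Cl(X)$ we have
\[
 h^0(X,D)=\sum_j w(D-jF)\binom{j-\mu(D-jF)+n-2}{n-2},
\]
where the sum is over the $j\geq 0$ such that $w(D-jF)>0$ and $\mu(D-jF)\leq j$.
\end{introthm}

Our last result concerns the cones $\Eff(X)$ and $\Mov(X)$ of $\Cl(X)_\rr$, generated respectively by effective divisors and by linear systems without fixed divisors. Let $\SAmp(S)$ be the cone generated by the semiample classes of $S$.

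\begin{introthm}\label{thm:cones}
We have $\Mov(X)=\SAmp(S)+\rr_{\geq 0}F$, and $\Eff(X)$ is generated by $\Mov(X)$ and the closures in $X$ of the negative curves of $S$ other than $C$.

If $\Cl(Y)$ has rank one and $d\leq 4$, then $\Eff(X)=\Eff(S)$. If moreover $r\leq d$, the closure of $\Mov(X)$ is dual to $\Eff(X)$ for the form $\langle A,B\rangle=F^{n-2}\cdot A\cdot B$.
\end{introthm}

This duality was proved in~\cite{ltu} for del Pezzo elliptic varieties with finite Mordell-Weil group. For $Y=\pp^3$ over $\mathbb C$, linear systems through general points of an elliptic quartic were determined by De Volder and Laface~\cite{dl}, and the cones for eight very general points by Stenger and Xie~\cite{sx}. The idea of restricting to a surface through $C$ is present in these works. On the surface we rely on Harbourne's results~\cite{ha85,ha97}. For smooth complex surfaces, the analogue of case (b) of Theorem~\ref{thm:cox} is in~\cite{al}.

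Section~\ref{sec:surface} collects the properties of the generic surface. In Section~\ref{sec:families} we construct some complete families of plane curves, and in Section~\ref{sec:ext} we use them to prove the extension theorem and Theorem~\ref{thm:h0}. Theorem~\ref{thm:cox} is proved in Section~\ref{sec:cox} and Theorem~\ref{thm:cones} in Section~\ref{sec:cones}.

\section{The generic surface}\label{sec:surface}

We use the letter $C$ also for the strict transforms and base extensions of the curve. The varieties $Y$ and $X$ are smooth along $C$, we have $-K_X=(n-1)F$, and the $s_i$ induce sections of $F$ with zero scheme $C$. Let $\Xt$ be the blow-up of $X$ along $C$ and let $\rho\colon\Xt\to B:=\pp^{n-2}$ be the induced morphism. The exceptional divisor is $\CC=C\times B$, and $\rho$ is smooth along it. Since $\rho^*\Osh(1)=F-\CC$, for $D\in\Cl(X)$ we have
\begin{equation}\label{restr}
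 (D-j\CC)|_\CC=(D-jF)|_C\boxtimes\Osh_B(j).
\end{equation}

\begin{lemma}\label{vertical}
The prime divisors of $\Xt$ which do not dominate $B$ are the divisors $\rho^*\Delta$, with $\Delta\subset B$ prime. Restriction gives an isomorphism $\Cl(X)\to\Cl(S)$ which sends $F$ to $C=-K_S$, and $C^2=d-r$.
\end{lemma}
\begin{proof}
The exceptional divisors of $\Xt\to Y$ dominate $B$, so a prime divisor $\Gamma$ which does not comes from a divisor $\Gamma_Y$ of $Y$. This meets $C$, because $C$ is cut out by $n-1$ ample divisors. On the blow-up of $Y$ along $C$, the strict transform of $\Gamma_Y$ meets $C\times B$ in a divisor which does not dominate $B$. Hence $\Gamma_Y\supset C$, and $\Gamma$ meets $\CC$.

Thus all the components of $\rho^*\Delta$ meet $\CC$. As $\rho^*\Delta|_\CC=C\times\Delta$ is prime, so is $\rho^*\Delta$. It follows that $\Cl(S)=\Cl(\Xt)/\zz(F-\CC)=\Cl(X)$. Finally $K_\Xt=-\CC-(n-1)(F-\CC)$ and $\deg F|_C=d-r$.
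\end{proof}

\begin{lemma}\label{rational}
The surface $S_\Kb$ is normal and rational, with Du Val singularities.
\end{lemma}
\begin{proof}
The surface $S$ is normal, Gorenstein and smooth along $C$, and $H^0(S,\Osh)=\KK$. So it is geometrically integral. On the minimal resolution $\Sb$ of the normalization of $S_\Kb$ we have $K_\Sb+C+Z\sim 0$, where $Z\geq 0$ is disjoint from $C$ and contains the conductor. In particular $\Sb$ is birationally ruled.

Suppose that $\Sb$ is not rational. Then $C$ dominates the base of the ruling, which has genus one. Composing with an isogeny, we get a morphism $a\colon\Sb\to C_\Kb$ which restricts on $C$ to multiplication by some $m\neq 0$. It is defined over a finite extension $\KK'$ of $\KK$. For $\xi\in\Pic^0(C)$ defined over $k$, the push-forward of $a^*\xi$ to $S$ restricts to $m[\KK':\KK]\,\xi$ on $C$. So the image of $\Cl(S)$ in $\Pic(C_\KK)$ contains a nonzero divisible group, which contradicts finite generation.

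Hence $\Sb$ is rational. Since $H^1(\Sb,K_\Sb)=0$, the divisor $C+Z$ is connected. Therefore $Z=0$, and the claim follows.
\end{proof}

We keep the notation $\Sb$. By the lemma $S$ is $\qq$-factorial, and $\Lambda:=\Cl(S)_\qq$ embeds in $\Pic(\Sb)_\qq$ by pull-back. Its image consists of the classes which are invariant under the Galois group $\Aut(\Kb/\KK)$ and orthogonal to the curves contracted by $\Sb\to S_\Kb$.

We call an object on $C_\Kb$ {\em constant} if it is defined over $k$. A Galois invariant point of $C_\Kb$ is defined over $\KK$, or over some $\KK^{1/p^e}$ in characteristic $p$. These are rational function fields over $k$, so the point is constant. Consequently {\em a line bundle on $C_\Kb$ having a Galois invariant positive power is constant}.

\subsection{Anticanonical surfaces}
Let $T$ be a smooth rational surface over $\Kb$ with $C\in|-K_T|$. We will use the following facts.
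\begin{itemize}
\item[(A1)] By adjunction, a negative curve other than $C$ is either a $(-1)$-curve meeting $C$ once or a $(-2)$-curve disjoint from $C$.
\item[(A2)] A nef class $M$ is base point free if $M\cdot C\geq 2$. It is semiample if and only if $M|_C$ has positive degree or is torsion. This follows from \cite[Theorem~III.1]{ha97}, applied to the multiples of $M$.
\item[(A3)] The map $H^0(T,M)\to H^0(C,M|_C)$ is onto if $M$ is nef and big, or if $M$ is the fiber class of a fibration $T\to\pp^1$. Indeed $M$ then has a numerically connected member, so that $h^1(M-C)=h^1(-M)=0$.
\end{itemize}

A {\em marking} of $T$ is a birational morphism $\psi\colon T\to\pp^2$, factored into $N\geq 3$ blow-ups of points. These points lie on $C$. Up to projectivities, a marking is determined by the usual basis $L,e_1,\dots,e_N$ of $\Pic(T)$. By (A1), markings exist as soon as $\Pic(T)$ has rank at least four. The {\em simple roots} are
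\[
 L-e_1-e_2-e_3,\quad e_1-e_2,\quad\dots,\quad e_{N-1}-e_N,
\]
and their reflections generate the Weyl group $W$. We recall from~\cite{na,ha85} that the reflection in a non-effective simple root takes the marking to another marking, and that any two markings differ by an element of $W$.

We write $(c;c_1,c_2,\dots)$ for $cL-\sum c_ie_i$. This class is {\em standard} if $c\geq c_1+c_2+c_3$ and $c_1\geq\dots\geq c_N\geq 0$. Equivalently, it is a non-negative combination of the effective classes
\begin{equation}\label{gens}
 L,\quad L-e_1,\quad 2L-e_1-e_2,\quad 3L-e_1-\dots-e_i\quad(3\leq i\leq N).
\end{equation}
The next lemma is the classical Cremona reduction.

\begin{lemma}\label{standard}
A nef class is standard for some marking. For a prime curve $\Gamma$ there is a marking such that either $\Gamma$ is standard or $\Gamma\cdot L\leq 1$.
\end{lemma}
\begin{proof}
Call the class $\Gamma$ in both cases. Choose a marking for which $\Gamma\cdot L$ is minimal and, among these, one for which $(\Gamma\cdot e_i)_i$ is lexicographically maximal. A simple root $\alpha$ with $\Gamma\cdot\alpha<0$ must be effective, since otherwise its reflection improves the marking. In that case $\Gamma$ is not nef and is a component of $\alpha$, so $\Gamma\cdot L\leq 1$. The same argument applies if $\Gamma\cdot e_N<0$.
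\end{proof}

\section{Families of plane curves}\label{sec:families}

Fix an origin $o\in C(k)$ and the embedding $\iota\colon C\to\pp^2$ given by $|3o|$. After a projectivity, we may and do assume that every marking restricts on $C_\Kb$ to a translation followed by $\iota$. The marked surface is then determined by points $p_1,\dots,p_N\in C(\Kb)$.

We say that an effective divisor of $\pp^2_\Kb$ is {\em safe} if it belongs to a family of plane curves, parametrized by a complete $k$-variety, no member of which contains $\iota(C)$. The zero divisor, lines, and sums of safe divisors are safe. The parameter spaces below are abelian varieties built from $C$ and a lattice, as in Looijenga's work~\cite{lo76}.

\begin{proposition}\label{safe}
Let $T$ be a surface as above which admits a marking, and let $\Gamma\subset T$ be a prime curve disjoint from $C$. Then there are a marking $\psi$ and an effective divisor $\Gamma'\sim\Gamma$, disjoint from $C$, such that $\psi_*\Gamma'$ is safe.
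\end{proposition}
\begin{proof}
If $\Gamma\cdot L\leq 1$ for some marking, take $\Gamma'=\Gamma$. Otherwise we may assume that $\Gamma=(m;m_1,\dots,m_N)$ is standard. After blowing down, we may also assume that all the $m_i$ are positive; we still have $N\geq 3$, since $\sum m_i=3m$. From now on we use only these properties of the class $\Gamma$ and the triviality of $\Gamma|_C$. So, if $\Gamma$ is a multiple of $C$, we may replace it by the least positive multiple of $C$ which is trivial on $C$.

{\em Step 1: the family.}
We have $\sum m_ip_i=0$ in $C(\Kb)$. Let $M\subset\zz^N$ be the kernel of $(m_1,\dots,m_N)$ and let $A:=M\otimes C\subset C^N$, an abelian variety isomorphic to $C^{N-1}$. The solutions of $\sum m_ip_i=0$ form finitely many translates of $A$ by $k$-points. Hence there is a solution $p^0$ over $k$ such that our configuration lies in the image of
\[
 A\to C^N,\qquad a\mapsto p(a):=p^0+2a.
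\]
Let $\tau\colon\TT\to A$ be obtained from $\pp^2\times A$ by blowing up in turn the sections $p_1(a),\dots,p_N(a)$ of the strict transform of $C\times A$. Then $T$ is a geometric fiber of $\tau$.

Put $e_0:=L-e_1-e_2$. Each class $e\in\{e_0,\dots,e_N\}$ is represented by a divisor $\mathbf e$ of $\TT$. For $i\geq1$ this is the total exceptional divisor. For $i=0$ it is the pull-back, from the second blow-up, of the strict transform of the family of lines through $p_1$ and $p_2$. If $x$ is the coordinate on $C$, their restrictions to $C\times A$ are $\{x=p_i\}$ and $\{x+p_1+p_2=0\}$.

By the seesaw theorem there is a line bundle $\PP_0$ on $\TT$ which has class $\Gamma$ on the fibers and is trivial on $C\times A$. It suffices to extend the section $1$ from $C\times A$ to $\TT$. Indeed, the zero divisor of an extension is a family over $A$ of divisors of class $\Gamma$ disjoint from $C$.

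{\em Step 2: adjunction.}
Put $P_0:=\Gamma$. Suppose that $P_j=(c;c_1,\dots,c_N)$ is standard and is not a multiple of $L-e_1$. Let $I_j$ be the set of classes $e\in\{e_0,\dots,e_N\}$ with $P_j\cdot e=0$. They are pairwise orthogonal, because $e_0\in I_j$ forces $c_2>0=c_3$. Define
\[
 P_{j+1}:=P_j-C-\sum_{e\in I_j}e,\qquad
 \PP_{j+1}:=\PP_j\Big(-C\times A-\sum_{e\in I_j}\mathbf e\Big).
\]
Note that $P_{j+1}$ is again orthogonal to $I_j$. There is a long exact sequence
\begin{equation}\label{les}
 \cdots\to H^i(\TT,\PP_{j+1})\to H^i(\TT,\PP_j)\to H^i(C\times A,\PP_j)\to H^{i+1}(\TT,\PP_{j+1})\to\cdots
\end{equation}
To see this, observe that both bundles are pulled back from the blow-up of the sections with $c_i>0$, and take the restriction sequence of $C\times A$ there. If $e_0\in I_j$, the further twist by $-\mathbf e_0$ does not change cohomology, since on that blow-up $\mathbf e_0$ is a $\pp^1$-bundle over $A$ on whose fibers $\PP_j(-C\times A)$ has degree $-1$.

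The class $P_{j+1}$ is standard, except in the following cases:
\[
 \begin{array}{c|c}
 P_j & P_{j+1}\\ \hline
 L,\ 2L & -2L,\ -L\\
 (c;c-1) & (c-3;c-2)\\
 (c;c-1,1) & (c-4;c-3,-1)
 \end{array}
\]
The classes on the right have no cohomology on the fibers of $\tau$. For the last two rows this is because their push-forward to $\mathbb F_1$ has degree $-1$ on the ruling. As the degree drops at each step, the process stops at some index $j_0\geq 1$. There either $\PP_{j_0}$ has no cohomology, or $P_{j_0}=b(L-e_1)$ with $b\geq 0$.

{\em Step 3: positivity.}
An integral linear form $\varphi$ in $(x,a)\in\zz\oplus M$ defines a homomorphism $C\times A\to C$. By the theorem of the cube, $\varphi^2\mapsto\varphi^*(o)$ extends to a linear map from rational quadratic forms to numerical classes on $C\times A$. Positive definite forms give ample classes, as one sees by diagonalizing them over $\qq$. We identify $\qq\oplus M_\qq$ with $\Gamma^\perp\subset\Pic(T)_\qq$ by
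\[
 (x,a)\mapsto\xi:=3xL-\sum(x-2a_i)e_i.
\]
Then the restriction of $\mathbf e$ is given by the form $(\xi\cdot e)^2$. The normal bundle of $C\times A$ is given by $9x^2-\sum(x-2a_i)^2=\xi^2$.

Let $j\geq 1$ be such that $P_j$ is standard, and put $I:=I_{j-1}$. The sets $I_0,I_1,\dots$ increase and $P_j$ is orthogonal to $I$, so $P_j=\Gamma-jC-\sum_{e\in I}(j-\Gamma\cdot e)e$. Hence $\PP_j|_{C\times A}$ is given by the restriction to $\Gamma^\perp$ of
\[
 Q_j(\xi):=-j\xi^2-\sum_{e\in I}(j-\Gamma\cdot e)(\xi\cdot e)^2
 =-j(\xi')^2+\sum_{e\in I}(\Gamma\cdot e)(\xi\cdot e)^2,
\]
where $\xi'$ is the projection of $\xi$ to $I^\perp$. All the numbers $\Gamma\cdot e$ are positive, so $Q_j$ has signature $(N,1)$ on $\Pic(T)_\qq$. The class $\eta:=P_j+jC$ satisfies $\eta\cdot e=j$ for $e\in I$. For the associated bilinear form this gives
\[
 Q_j(\xi,\eta)=-j\,\xi\cdot\Gamma,\qquad Q_j(\eta)=-j\,\Gamma\cdot P_j.
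\]
Thus $\Gamma^\perp$ is the $Q_j$-orthogonal complement of $\eta$. Now $\Gamma$ is positive on all the classes~\eqref{gens} except the last one, which is $C$. This leaves three cases.
\begin{itemize}
\item[(i)] $\Gamma\cdot P_j>0$. Then $Q_j$ is positive definite on $\Gamma^\perp$, so $\PP_j|_{C\times A}$ is ample.
\item[(ii)] $P_j=0$. Then $Q_j$ is positive semidefinite on $\Gamma^\perp$, with kernel spanned by $\eta=jC$, which is the direction of $x$. So $\PP_j$ is the pull-back of an ample bundle on $A$.
\item[(iii)] $P_j=bC$ with $b>0$. Then $I$ is empty and $\Gamma=(b+j)C$. Since the $m_i$ are equal, the class $C|_C$ is the same on all the fibers of $\tau$. By the minimality of $\Gamma$, the bundle $\PP_j$ is nontrivial of degree zero on each $C\times\{a\}$.
\end{itemize}

{\em Step 4: vanishing.}
For $1\leq j<j_0$ we are in case (i) or (iii), so $H^1(C\times A,\PP_j)=0$. We claim that $H^1(\TT,\PP_{j_0})=0$. By Step 2 and case (ii), we only need to consider $P_{j_0}=b(L-e_1)$ with $b>0$.

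Write $\PP_{j_0}=\Osh(L-\mathbf e_1)^{b}\otimes\tau^*\lambda$. Since $p_1=p_1^0+2a_1$, in the coordinates $(x+a_1,a)$ the restriction of $\Osh(L-\mathbf e_1)$ to $C\times A$ is $\Osh(3o-p_1^0)\boxtimes\lambda_1$, for a line bundle $\lambda_1$ on $A$. On each fiber, restriction to $C$ is an isomorphism on the sections of $L-e_1$. Hence $\tau_*\Osh(L-\mathbf e_1)=\lambda_1^{\oplus 2}$. Taking the symmetric power, $\tau_*\PP_{j_0}$ is a sum of copies of $\lambda_1^b\otimes\lambda$, which is ample by (i). The higher direct images vanish, so the claim follows.

By~\eqref{les} and descending induction we get $H^1(\TT,\PP_1)=0$, and the section $1$ extends.
\end{proof}

\section{Extension of sections}\label{sec:ext}

We first compare $\Xt$ with a plane model of $S$ over a divisor of the base. Let $\KK'$ be a finite extension of $\KK$ and let $B'$ be the normalization of $B$ in $\KK'$. Let $O$ be the local ring of a prime divisor of $B'$, with uniformizer $t$ and residue field $\kappa$. Denote by $R$ the local ring of $\Xt\times_B\Spec O$ at the generic point of $C_\kappa$. Since $\rho$ is smooth along $\CC$, this ring is regular of dimension two, with parameters $t$ and a local equation $u$ of $\CC$.

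\begin{lemma}\label{local}
Let $\psi\colon S_{\KK'}\dashrightarrow\pp^2_{\KK'}$ be a birational map which restricts on $C$ to a translation followed by $\iota$. Let $\Gamma$ be a prime curve of $S_{\KK'}$ which $\psi$ either contracts or maps into a safe divisor. Then $\Gamma$ does not correspond to a prime ideal of $R$.
\end{lemma}
\begin{proof}
Let $z_0\in\pp^2_O$ be the generic point of $\iota(C)_\kappa$, with local ring $R_0$. We claim that $R$ dominates $R_0$. Resolve $\Spec R\dashrightarrow\pp^2_O$ by a sequence $V\to\Spec R$ of blow-ups of closed points. Translations of $C_{\KK'}$ extend over $O$, so the closed point of the strict transform of $\{u=0\}$ maps to $z_0$.

The closed fiber of $V$ is either that point or a connected union of projective lines over finite extensions of $\kappa(C)$. Let $\Theta$ be one of these lines, and suppose that some point of $\Theta$ maps to $z_0$. The generic point of $\Theta$ then maps to $z_0$ or to the generic point of $\pp^2_\kappa$. In the second case the two discrete valuation rings coincide, so that $\kappa(C)\subset\kappa(\pp^2)$, which is impossible. In the first case $\Theta$ maps to a curve of genus one, so all of $\Theta$ maps to $z_0$. By connectedness the whole closed fiber maps to $z_0$. Hence $R_0\subset H^0(V,\Osh)=R$ is a local inclusion, as claimed.

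Suppose that $\Gamma$ corresponds to a prime $\mathfrak p\subset R$. Then $\mathfrak p\cap R_0$ is nonzero and does not contain $t$, so it has height one. Thus $\psi(\Gamma)$ is a curve whose closure in $\pp^2_O$ contains $z_0$. It cannot lie in a safe divisor: by the valuative criterion, every specialization of a safe divisor is a member of the same complete family, and so does not contain $\iota(C)$.
\end{proof}

\begin{theorem}\label{ext}
Let $\LL$ be a reflexive sheaf of rank one on $\Xt$. A section $\sigma\in H^0(\CC,\LL|_\CC)$ extends to $\Xt$ if and only if its restriction to $C_\KK$ extends to $S$.
\end{theorem}
\begin{proof}
Let $\sigma\neq 0$ and let $f\in H^0(S,\LL)$ extend its restriction. Write the zero divisor of $f$ on $S_\Kb$ as a sum of prime curves $\Gamma_i$, possibly repeated. None of them is $C$. For each $i$, blow up $\Sb$ at points of $C$ until the strict transform $\widehat\Gamma_i$ is disjoint from $C$ and the surface has a marking. Proposition~\ref{safe} gives a marking $\psi_i$ and a rational function $\varphi_i$ with divisor $\Gamma_i'-\widehat\Gamma_i$, where $\Gamma_i'\geq 0$ is disjoint from $C$ and $\psi_{i*}\Gamma_i'$ is safe. We scale $\varphi_i$ so that $\varphi_i|_C=1$.

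Then $f':=f\prod\varphi_i$ is a section of $\LL$ on $S_\Kb$ which restricts to $\sigma$, and its zero divisor is the sum of the push-forwards of the $\Gamma_i'$. Choose a finite extension $\KK'$ over which all these data are defined, so that $f'\in H^0(S,\LL)\otimes_\KK\KK'$. Let $R$ be any of the rings considered above. By Lemma~\ref{local}, after trivializing $\LL$ over $R$, the element $f'$ is a unit times $t^c$ for some $c\in\zz$. Its restriction to $\{u=0\}$ is $\sigma$, which is regular, so $c\geq 0$.

Let $g\colon B'\to B$ be the natural map, let $\Delta\subset B$ be a prime divisor and let $z$ be the generic point of $C\times\Delta$. The localizations of $\Osh_{\Xt,z}\otimes(g_*\Osh_{B'})_\Delta$ at its maximal ideals are the rings $R$ lying over $\Delta$. We have therefore shown that
\[
 f'\in\LL_z\otimes_{\Osh_{B,\Delta}}(g_*\Osh_{B'})_\Delta.
\]

The inclusion $\Osh_B\subset g_*\Osh_{B'}$ has an $\Osh_B$-linear retraction $\theta$. Indeed, a polynomial ring over a field is a direct summand of every finite extension ring~\cite{ho}. We apply this to $k[s_1,\dots,s_{n-1}]\subset\bigoplus_j H^0(B',g^*\Osh(j))$ and take the degree zero part of a splitting. Now $f'':=(1\otimes\theta)(f')$ lies in $H^0(S,\LL)$ and restricts to $\sigma$. It belongs to $\LL_z$ for every $\Delta$, so it has no pole along any $\rho^*\Delta$. By Lemma~\ref{vertical} it has no poles on $\Xt$. The converse is clear.
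\end{proof}

For $D\in\Cl(X)$ let $U_D$ be the image of $H^0(S,D)$ in $H^0(C,D|_C)\otimes\KK$. Its dimension is $w(D)$.

\begin{lemma}\label{constant}
Suppose that $U_D\neq 0$ and let $\nu$ be an equation of its base divisor. Then $U_D=\nu\cdot(V_D\otimes\KK)$, where $V_D$ is a base point free space of sections of a line bundle on $C$, defined over $k$.
\end{lemma}
\begin{proof}
Let $|M|$ be the moving part on $\Sb$ of the linear system $|D|$. Its class is Galois invariant, so $M|_C$ is constant. It suffices to show that the image of $H^0(\Sb,M)$ in $H^0(C_\Kb,M|_C)$ is constant. This is clear if $M=0$, and follows from (A3) if $M^2>0$. Otherwise $M=bM_0$, where $M_0$ is the fiber class of a fibration over $\pp^1$. By (A3) the image is that of $\Sym^bH^0(C_\Kb,M_0|_C)$, and $M_0|_C$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h0}]
Filter $H^0(X,D)$ by the subspaces $H^0(\Xt,D-j\CC)$, for $j\geq 0$. By~\eqref{restr} and Theorem~\ref{ext}, the $j$-th graded piece consists of the sections of $(D-jF)|_C\boxtimes\Osh(j)$ whose restriction to $C_\KK$ lies in $U_{D-jF}$. It is zero if $w(D-jF)=0$. Otherwise let $\nu$ be an equation of the closure in $\CC$ of the base divisor of $U_{D-jF}$. By Lemma~\ref{constant} the graded piece is
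\begin{equation}\label{piece}
 \nu\cdot V_{D-jF}\otimes k[s_1,\dots,s_{n-1}]_{j-\mu(D-jF)}.
\end{equation}
Adding dimensions gives the formula.
\end{proof}

In particular, let $P$ be a base point free class on $S$. Then $\mu(P)=0$, and the case $j=0$ of~\eqref{piece} shows that
\begin{equation}\label{free}
 \text{the linear system $|P|$ on $X$ has no base points on $C$.}
\end{equation}

\section{Cox rings}\label{sec:cox}

We will use the following observation twice. If $\Nef(S)$ lies in a cone generated by finitely many effective divisors of $\Sb$, then it is rational polyhedral. Indeed, it is cut out of that cone by the equations of $\Lambda$ and by the inequalities given by the components of those divisors.

\subsection{Reduction to the surface}

\begin{proof}[Proof of Theorem~\ref{thm:cox}, $(1)\Leftrightarrow(2)$]
Assume (1) and choose finitely many homogeneous generators of the Cox ring. Let $\Sigma$ be the cone spanned by the degrees of those which do not vanish identically on $C$. By~\eqref{free} it contains the ample classes of $S$. Being closed, it contains $\Nef(S)$, which is therefore rational polyhedral. Moreover, every rational nef class has a multiple with a section not vanishing on $C$, so it is semiample by (A2).

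Assume (2). Choose a group $\Lambda_0$ of Weil divisors mapping isomorphically onto a subgroup of finite index of $\Cl(X)$. As usual, it is enough to show that $\mathcal R:=\bigoplus_{D\in\Lambda_0}H^0(X,D)$ is finitely generated. The filtration by the order of vanishing along $C$ is finite in each degree. So it is enough to show finite generation of the associated graded ring
\[
 \gr\mathcal R\subset\bigoplus_{D\in\Lambda_0,\ j\geq 0}H^0(\CC,(D-j\CC)|_\CC).
\]
This is a domain whose fraction field is finitely generated over $k$. By the finiteness of integral closure, it suffices to find a finitely generated subalgebra over which $\gr\mathcal R$ is integral.

Choose $P_1,\dots,P_l\in\Lambda_0$ which generate $\Nef(S)$ and are base point free on $S$, and regard them on $\Xt$. Let $P_0\in\Lambda_0\oplus\zz\CC$ represent a positive multiple of $\rho^*\Osh(1)$. By~\eqref{free}, the image $V_i$ of $H^0(\Xt,P_i)$ in $H^0(\CC,P_i|_\CC)$ is base point free for each $i$. There are finitely many negative curves $\Gamma\neq C$ on $S$. For each of them take a multiple of its closure in $\Xt$ with class in $\Lambda_0\oplus\zz\CC$, and an equation $f_\Gamma$ of that multiple. Let $\mathcal G\subset\gr\mathcal R$ be the subalgebra generated by the $V_i$ and the $f_\Gamma|_\CC$.

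Let $\sigma\neq 0$ be a homogeneous element of $\gr\mathcal R$, the restriction of a section $f$ on $\Xt$. Consider the Zariski decomposition of the zero divisor of $f$ on $S$. Its negative part does not contain $C$. So for $b$ sufficiently divisible we can write
\[
 f^b=f_1\prod f_\Gamma^{b_\Gamma},
\]
with $b_\Gamma\geq 0$. By Lemma~\ref{vertical}, $f_1$ is a section on $\Xt$ of class $\sum_{i=0}^l a_iP_i$, with $a_i\in\zz$ and $a_1,\dots,a_l\geq 0$. Since $f_1|_\CC\neq 0$, formula~\eqref{restr} gives $a_0\geq 0$ as well. The $V_i$ being base point free, the ring $\bigoplus_{a_i\geq 0}H^0(\CC,\sum a_iP_i)$ is finite over $\Sym(\bigoplus V_i)$ by Zariski's lemma. Hence $f_1|_\CC$ is integral over $\mathcal G$, and so is $\sigma$.
\end{proof}

\subsection{Mordell-Weil groups and automorphisms}
The argument for $r>d$ below is of Torelli type, in the tradition of~\cite{lo81,ha85}.

\begin{proof}[Proof of Theorem~\ref{thm:cox}, $(2)\Leftrightarrow(3)$]
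By (A2), all the rational nef classes of $S$ are semiample if and only if those orthogonal to $C$ are torsion on $C$. For $r<d$ there is no such nonzero class, and for $r=d$ they are the multiples of $C$. For $r>d$ they span $C^\perp\cap\Lambda$, since the projection of an ample class to $C^\perp$ is nef. This gives the torsion conditions in (3). We assume them, and determine when $\Nef(S)=\Nef(\Sb)\cap\Lambda_\rr$ is rational polyhedral.

{\em Case $r<d$.} Here $\Sb$ is a weak del Pezzo surface, so its nef cone is rational polyhedral.

{\em Case $r=d$.} A multiple of $C$ is base point free on $S$. By~\eqref{free}, and since the $s_i$ vanish simultaneously only on $C$, the same multiple of $F$ is base point free on $X$. The two resulting fibrations have the same generic fiber. Hence the finitely generated group $\MW(\pi)$ is finite if and only if the vertical curves of $S$ span $C^\perp\cap\Lambda$. By Zariski decomposition and the Hodge index theorem, a pseudoeffective class orthogonal to $C$, on $S$ or on $\Sb$, is a non-negative combination of vertical curves.

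Suppose that $\Nef(S)$ is polyhedral. Its dual, the pseudoeffective cone, then has a facet containing $C$. The hyperplane spanned by this facet supports the positive cone at $C$, so it is $C^\perp$. Thus the vertical curves span $C^\perp\cap\Lambda$.

Conversely, suppose that they do. By the cone theorem on $\Sb$, the cone $\Nef(S)$ is defined by the linear forms on $\Lambda$ given by $C$, by the finitely many $(-2)$-curves, and by the $(-1)$-curves. A $(-1)$-curve has degree one on $C$, hence bounded degree on each vertical curve. So these last forms have finitely many restrictions to $C^\perp\cap\Lambda$. Forms with the same restriction differ by multiples of the form given by $C$. Among them, the one with the least value on a fixed ample Cartier class makes the others redundant. Hence $\Nef(S)$ is rational polyhedral.

{\em Case $r>d$.} Let $G$ be the automorphism group of $S$ over the perfect closure of $\KK$. It acts faithfully on $\Sb$, preserving $\Nef(S)$ and the unique anticanonical curve $C$. Suppose that $\Nef(S)$ is rational polyhedral. The sum of the primitive generators of its rays is an invariant class of positive square, so $G$ has finite image in the isometries of $\Pic(\Sb)$. The kernel preserves a marking, so it embeds in the finite group of projectivities of a smooth cubic. Thus $G$ is finite.

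Conversely, suppose that $G$ is finite. Call a marking of $\Sb$ {\em adapted} if some ample class of $S$ is standard for it. We show that there are finitely many adapted markings. By Lemma~\ref{standard}, $\Nef(S)$ then lies in the cone generated by finitely many classes of the form~\eqref{gens}, and so it is rational polyhedral.

View a marking as an isometry $\phi\colon\Pic(\Sb)\to\zz^{1,N}$. Let $\Xi\subset\Pic(\Sb)$ be the orthogonal complement of $\Lambda$. Over $\qq$ it is spanned by the images of the maps $\gamma-1$, where $\gamma$ is a Galois automorphism or the reflection in a curve contracted by $\Sb\to S_\Kb$. Each such $\gamma$ lies in $W$. Indeed, the Galois group permutes the markings. Moreover a $(-2)$-curve is never standard, since a standard class orthogonal to $C$ is non-negative on all the classes~\eqref{gens}. So by Lemma~\ref{standard} it has the form $e_i-e_j$ or $L-e_i-e_j-e_l$ for some marking.

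Let $\phi$ be adapted to the ample class $A$. The stabilizer of $A$ in $W$ is generated by the reflections in the simple roots orthogonal to $A$, see~\cite[\S5.13]{hu}. Each $\gamma$ fixes $A$, so $\phi(\Xi)$ lies in the span of these roots. This span is one of finitely many negative definite subspaces. Hence there are finitely many possibilities for $\phi|_\Xi$.

Let $\chi\colon C^\perp\to\Pic^0(C_\Kb)$ be the restriction map, where now $C^\perp\subset\Pic(\Sb)$. It has finite image on $C^\perp\cap\Lambda$, and this lattice together with $\Xi$ spans a subgroup of finite index of $C^\perp$. So there are finitely many possibilities for the pair $(\phi|_\Xi,\,\chi\circ\phi^{-1})$.

It remains to show that two markings with the same pair differ by an element of $G$. The values of $\chi$ on the simple roots determine the points $p_1,\dots,p_N$ up to a common translation by a $3$-torsion point, which is induced by a projectivity. So the two markings differ by an automorphism $g$ of $\Sb$ acting on $C$ as a translation. As $g$ is the identity on $\Xi$, it descends to $S_\Kb$, preserves $\Lambda$, and commutes with the Galois action on $\Pic(\Sb)$. The translation is constant, because both $A|_C$ and $g^*A|_C$ are constant of positive degree. Therefore any Galois conjugate of $g$ agrees with $g$ on $\Pic(\Sb)$ and on $C$. It equals $g$, since a projectivity fixing a cubic pointwise is trivial. Thus $g\in G$.
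\end{proof}

\begin{example}
Let $d=1$ and $\Cl(Y)=\zz H$, write $H|_C=\Osh(o)$, and take distinct points $q_1,\dots,q_r$. Intersecting with $C$ and with the $E_i$ shows that $\Nef(S)$ is generated by the nef classes $H,H-E_1,\dots,H-E_r$. So the Cox ring of $X$ is finitely generated if and only if every $q_i-o$ is torsion. In particular case (c) occurs for every $r\geq 2$.
\end{example}

\section{Cones}\label{sec:cones}

If $\Gamma$ is an effective $\qq$-divisor of $S$ not containing $C$, we write $\hgt(\Gamma)$ for the height of $\Gamma|_C$. This function is additive and non-negative.

\begin{lemma}\label{height}
Let $\Gamma_1,\dots,\Gamma_l$ be curves of $S$, different from $C$, with negative definite intersection matrix. Let $Z$ be the effective combination of them such that $(C+Z)\cdot\Gamma_i=0$ for all $i$. Then $\hgt(Z)\leq 1$.
\end{lemma}
\begin{proof}
Projecting an ample class and taking a multiple, we get a nef and big Cartier class $A$ on $S$, orthogonal to the $\Gamma_i$, with $A\cdot C\geq 3$. By (A3) and Theorem~\ref{ext}, the map $\bigoplus_{a\geq0} H^0(X,aA)\to\bigoplus_{a\geq0} H^0(C,aA|_C)$ is onto. It is not injective, since otherwise the rational surface $\Sb$ would dominate $C$.

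So some section of some $aA$ on $X$ vanishes along $C$ to an exact order $j\geq 1$. Write its zero divisor on $S$ as $jC+\Gamma$. By~\eqref{restr} we have $\hgt(\Gamma)\leq j$. Since $\Gamma-jZ$ is orthogonal to the $\Gamma_i$, negative definiteness gives $\Gamma\geq jZ$, and the claim follows.
\end{proof}

\begin{proposition}\label{onto}
If $P$ is a nef Cartier class on $S$, then $H^0(X,P)$ spans $H^0(S,P)$ over $\KK$.
\end{proposition}
\begin{proof}
By~\eqref{piece} it suffices to show that $\mu(D)\leq j$ whenever $D=P-jF$, with $j\geq 0$, has $w(D)>0$. On $\Sb$, a curve on which $D$ is negative is a negative curve different from $C$. It meets $C$, since $P$ is nef, so it is a $(-1)$-curve. Contracting it and repeating the argument, we reach a morphism $\beta\colon\Sb\to T$ with $\beta_*D$ nef.

Put $M:=\beta^*\beta_*D$ and $Z:=\beta^*\beta_*C-C$. Then $D=M+D^-$ is the Zariski decomposition, and the support of $D^-$ is the exceptional locus of $\beta$. Since $P$ is nef,
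\[
 D^-=jZ-(\beta^*\beta_*P-P)\leq jZ.
\]
By uniqueness, $D^-$ is pulled back from $S$, and $Z$ is the pull-back of the divisor which Lemma~\ref{height} attaches to its components. The system $|M|$ does not have $C$ as a fixed component, so by (A2) it has no base points on $C$ unless $M\cdot C=1$. In that case its base point on $C$ is constant, because $M|_C$ is. Hence $\mu(D)=\hgt(D^-)\leq j\hgt(Z)\leq j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
The class $F$ is movable, as $n\geq 3$. Let $P$ be base point free on $S$. By Proposition~\ref{onto}, the system $|P|$ on $X$ has no fixed divisor dominating $B$. Every other prime divisor contains $C$ by Lemma~\ref{vertical}, so it is not fixed by~\eqref{free}. Thus $\SAmp(S)+\rr_{\geq0}F\subseteq\Mov(X)$.

Conversely, let $|D|$ have no fixed divisors on $X$, and let $j$ be its multiplicity along $C$. Then $|D-jF|$ has no fixed curves on $S$, so $D-jF$ is semiample on $S$ by (A2). This proves the formula for $\Mov(X)$.

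A prime divisor of $X$ which does not dominate $B$ has class a multiple of $F$. Any other is the closure of a prime curve $\Gamma\neq C$ of $S$, and has class $\Gamma+jF$, where $j\geq 0$ is its multiplicity along $C$. If $\Gamma^2\geq 0$, then $\Gamma$ is semiample by (A2). This gives the description of $\Eff(X)$, and also shows that $\Eff(X)\subseteq\Eff(S)$.

Finally, assume that $\Cl(Y)$ has rank one and $d\leq 4$. For the opposite inclusion it is enough, by Theorem~\ref{ext}, to show that every negative curve $\Gamma\neq C$ of $S$ has height zero. We may assume that $\Gamma$ meets $C$. Then it is the image of a $(-1)$-curve $e$ of $\Sb$. The projection of $e$ to $\Lambda$ is a positive multiple of $\Gamma$, so the projection $\xi$ of $e$ to the orthogonal complement of $\Lambda$ satisfies $-\xi^2<1$.

The surface $\Sb$ is the blow-up at $r$ points of a weak del Pezzo surface of degree $d$, and $\Lambda$ is spanned by $H$ and the $E_i$. So the lattice $\Lambda^\perp\subset\Pic(\Sb)$ is the root lattice $\mathsf E_8$, $\mathsf E_7$, $\mathsf E_6$ or $\mathsf D_5$, for $d=1,2,3,4$. The class $\xi$ lies in the dual lattice, whose minimal norm is respectively $2$, $3/2$, $4/3$ or $1$. Therefore $\xi=0$. Thus $e$ is Galois invariant and meets $C$ in a constant point, so $\hgt(\Gamma)=0$.

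Hence $\Eff(X)=\Eff(S)$. The form $\langle\ ,\ \rangle$ is the intersection form of $S$, so the dual of this cone is $\Nef(S)$. For $r\leq d$ the class $F$ is nef on $S$, and $\Nef(S)$ is the closure of $\Mov(X)$.
\end{proof}

\begin{remark}
The equality $\Eff(X)=\Eff(S)$ does not hold in all degrees. Let $Y=\pp^3$, let $h$ be the class of a plane and let $r\geq 1$. Then $S$ is a blown-up quadric, and $h-2E_1$ is the class of a tangent plane section. No positive multiple of this class is effective on $X$.
\end{remark}

\end{document}
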